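\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Lone}{\mathcal{L}_1}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\muhat}{\widehat{\mu}}
\newcommand{\Topt}{T_{\mathrm{opt}}}
\newcommand{\Tmax}{T_{\max}}

\title{Polynomial Convergence Rates for Oblique Regression Trees\\ with Random Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

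\begin{abstract}
Cattaneo, Chandak and Klusowski proved an oracle inequality for oblique CART that gives the rate $1/\log n$ over linear combinations of ridge functions, and they left open whether this rate is optimal. We show that the answer depends on how the splitting directions are searched. If each node takes the best split along a few random directions, the approximation term $1/K$ in their inequality for the pruned tree can be replaced by one that is exponentially small in $K$. In fixed dimension $p$, and up to logarithms, the risk is then $O(n^{-1/(p+1)})$ for every Lipschitz regression function and every bounded covariate distribution. It is $O(n^{-1/(2p+1)})$ for ridge expansions of bounded variation when the projections of the covariates have bounded densities. We assume nothing about impurity decrease or about the balance or shape of the nodes. If the search is exhaustive, the logarithmic rate is optimal, already for noiseless observations of one Lipschitz ridge function in the plane. The same example settles the corresponding question for axis-aligned CART. The upper bounds extend to forests of pruned trees.
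\end{abstract}

\section{Introduction}

Searching for a splitting hyperplane at random is usually seen as a concession to computational cost. The best oblique split is hard to find, so one tries a few directions and hopes to lose little. Existing risk bounds reflect this view: they charge for every failure to come near the best split.

In this paper, we show that random search can have much better worst-case accuracy than exact optimization. With random candidate directions, pruned oblique CART converges at a polynomial rate over full nonparametric classes (Theorem~\ref{thm:oracle}). With exhaustive search, its worst-case rate over the same classes is logarithmic (Theorem~\ref{thm:lower}). The reason is geometric. An exact optimizer can be lured into cutting a thin node lengthwise again and again, doubling the size of the tree each time for little gain. A random direction seldom permits such a cut.

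\subsection{Background and Prior Work}

We observe independent copies $(x_1,y_1),\dots,(x_n,y_n)$ of $(x,y)\in\R^p\times\R$ and estimate $\mu(x)=\E[y\mid x]$. For a node $t$, let $n(t)$ be its number of observations, $w(t)=n(t)/n$, and $\bar y_t$ its mean response. A split produces $t_L=t\cap\{a^\top x\le b\}$ and $t_R=t\setminus t_L$, and lowers the training error by
\[
\widehat\Delta(b,a,t)=\frac{n(t_L)\,n(t_R)}{n\,n(t)}\,(\bar y_{t_L}-\bar y_{t_R})^2 .
\]
Oblique CART \citep{BFOS} maximizes $\widehat\Delta$ over directions $a$ in a search space $\A_t$ and over all thresholds $b$ that leave data on both sides. Ties may be broken by any measurable rule. Splitting continues until all covariates or all responses in a node coincide, which gives the tree $\Tmax$. For a pruned subtree $T\preceq\Tmax$ with $|T|$ terminal nodes, $\muhat(T)$ equals $\bar y_t$ on each terminal node $t$. We write $T_K$ for the subtree of depth $K$. Cost-complexity pruning with penalty $\lambda$ selects
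\begin{equation}\label{eq:prune}
\Topt\in\operatorname*{argmin}_{T\preceq\Tmax}\big\{\|y-\muhat(T)\|_n^2+\lambda|T|\big\}.
\end{equation}
Here and below, $\|\cdot\|_n$ and $\|\cdot\|$ are the empirical and population $L_2$ norms.

Our starting point is Theorem~1 of \citet{CCK}, henceforth CCK, which builds on the axis-aligned analysis of \citet{KT}. For dense directions and a suitable penalty, it states that
\begin{equation}\label{eq:cck}
\E\|\mu-\muhat(\Topt)\|^2\le 2\inf_{K\ge1,\,f\in\F}\Big\{\|\mu-f\|^2+\frac{\Pi_K\|f\|_{\Lone}^2}{K}+C\,\frac{2^Kp\log^{1+4/\gamma}n}{n}\Big\}.
\end{equation}
The same bound holds for $T_K$ at each fixed $K$. The library $\F$ and the tail index $\gamma$ are defined below. The factor $\Pi_K\ge1$ measures the suboptimality of the search and equals one for exhaustive search. The rate delivered by \eqref{eq:cck} is $1/\log n$ at best. Both CCK (Section~3) and \citet{KT} leave its optimality open. \citet{ZLX} obtain a training error bound of the same order for oblique trees, and faster rates for a boosted ensemble.

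The polynomial rates known for CART require further conditions. Theorem~4 of CCK assumes that the fitted tree has balanced node sizes and summable local variations. \citet{Chi}, \citet{MW} and \citet{XCT} assume sufficient impurity decrease, and \citet{VW} assume an amortized spectral version of it. Other polynomial rates, several of them minimax, come from changing the algorithm. One can split without looking at the responses \citep{KD,OT}, constrain the shape of the nodes \citep{BPS}, or replace the criterion \citep{ZL}. To our knowledge, Theorem~\ref{thm:oracle} gives the first polynomial rate over a full multivariate Lipschitz or ridge class for a tree with unconstrained least squares thresholds.

Earlier negative results for CART concern pointwise error \citep{CKT} or interactions in growing dimension \citep{TKB}. Theorem~\ref{thm:lower} concerns integrated error for an additive model in dimension two.

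\subsection{Function Libraries}

As in CCK, $\G$ consists of the finite sums $g(x)=\sum_k g_k(a_k^\top x)$ with $V=\sum_kV_k<\infty$. Here $V_k$ is the total variation of $g_k$ on the smallest interval that contains $a_k^\top x$ for all $x$ in the support of the covariates. The library $\F$ is the closure of $\G$ under $\|\cdot\|$. The norm $\|f\|_{\Lone}$ is the limit as $\epsilon\downarrow0$ of the infimum of $V$ over all such sums with $\|f-g\|\le\epsilon$. This library contains the single hidden layer neural networks with the usual activations.

We also use arbitrary functions on $\R^p$ with finite Euclidean Lipschitz constant $\|f\|_{\Lip}$. These include ReLU networks of any depth.

\section{Main Results}

\subsection{Notation and Assumptions}

Throughout, $n,p\ge2$, and the covariates lie in the closed unit ball $\B\subset\R^p$, which is the root node. We write $\sigma$ for the uniform probability measure on the unit sphere and $r_+=\max(r,0)$. Unless stated otherwise, $C$ depends only on $p$ and may change between occurrences.

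\begin{assumption}[Response tails]\label{as:tail}
There are $c_1,c_2,\gamma>0$ with $\Prob(|y|>s\mid x)\le c_1\exp(-c_2s^\gamma)$ for all $x$ and $s\ge0$. The case $\gamma=\infty$ means $|y|\le c_1$.
\end{assumption}

Up to the constants, this is the tail condition of CCK. The next condition is used only for the library $\F$, whose members may jump.

\begin{assumption}[Bounded projections]\label{as:proj}
For each unit vector $a$, the variable $a^\top x$ has a density bounded by $D$.
\end{assumption}

\subsection{Computational Framework}

Nodes are split one at a time, in breadth-first order. Let $\Prob_t$ and $\E_t$ be conditional on the data and on everything that precedes the draw of $\A_t$.

\begin{assumption}[Diffuse search]\label{as:search}
Each $\A_t$ is a nonempty finite set of unit vectors. There are constants $0<\rho\le1\le m$ such that, for every Borel subset $S$ of the sphere,
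\[
\rho\,\sigma(S)\le\Prob_t(\A_t\cap S\ne\emptyset)\le m\,\sigma(S).
\]
\end{assumption}

This condition concerns only the sampler, which the user controls. It holds in the following cases.
\begin{itemize}
\item \textbf{Isotropic directions.} Take $m$ candidates, each with law $\sigma$. They may be independent, or a fresh random rotation of a fixed set. Then $\rho=1$. A single candidate is allowed.
\item \textbf{Random linear combinations.} Take a fixed number of candidates with independent coefficients uniform on $[-1,1]$. This is the Forest-RC rule of \citet{Breiman} with all $p$ variables combined. After normalization, each candidate has a $\sigma$-density bounded above and below.
\item \textbf{Perturbed proposals.} Compute $j$ directions from the data by any method. Replace each by a uniform point of the spherical cap of radius $r\le1$ around it, and add one direction with law $\sigma$. Then $\rho=1$ and $m\le1+Cjr^{1-p}$.
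\end{itemize}
Integrating over level sets shows that, for every Borel function $G\ge0$,
\begin{equation}\label{eq:search}
\rho\int G\,d\sigma\le\E_t\max_{a\in\A_t}G(a)\le m\int G\,d\sigma .
\end{equation}
Also, almost surely every candidate gives distinct projections to distinct data points, so $\Tmax$ is well defined.

\subsection{The Cost and Gain of a Split}

The proof of \eqref{eq:cck} measures progress by depth. We measure it by a clock that advances at a rate set by the shape of the node.

Fix an integer $K\ge1$, and put $\eta=2^{-K/p}$ and $h=\sqrt\eta$. For a node $t$, let $t^+=\operatorname{cl}(t)+\eta\B$. By John's theorem, the largest ellipsoid $x_0+E$ inside the convex body $t^+$, with $E$ centered, satisfies $t^+\subset x_0+pE$. Its semi-axes therefore obey $2\ge\ell_1\ge\dots\ge\ell_p\ge\eta/p$. Define
\[
\Phi(t)=\Big(\frac{\vol(t^+)}{\vol(\eta\B)}\Big)^{1+1/K},
\qquad
\theta(t)=\frac{\eta}{\ell_1}\prod_{j=2}^p\sqrt{\frac{\eta}{\ell_j}} .
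\]
We have $1\le\Phi(t)\le2^{2p+1}2^K$. In particular, the sum of $\Phi$ over the terminal nodes bounds the size of a tree. The next two lemmas show that the same quantity $\theta(t)$ limits the growth of this sum and guarantees a decrease in training error.

\begin{lemma}[Cost of a split]\label{lem:cost}
Under Assumption~\ref{as:search}, at every internal node and however the threshold is chosen,
\[
\E_t[\Phi(t_L)+\Phi(t_R)]\le(1+\Lambda\theta(t))\,\Phi(t),\qquad \Lambda=CmK^{(p+3)/2}.
\]
\end{lemma}

Write $\widehat\Delta(t)$ for the decrease achieved by the selected split. For a comparison function $\tilde f$, the excess training error in $t$ is
\[
R(t)=\frac1{n(t)}\sum_{x_i\in t}\big\{(y_i-\bar y_t)^2-(y_i-\tilde f(x_i))^2\big\}.
\]

\begin{lemma}[Gain of a split]\label{lem:gain}
Let Assumption~\ref{as:search} hold. In each of the following cases there is a nonrandom function $\tilde f$ such that, at every internal node,
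\[
\E_t\widehat\Delta(t)\ge w(t)\,\theta(t)\,R(t)_+^2/A .
\]
\begin{enumerate}
\item[(i)] If $\|f\|_{\Lip}\le L$ with $L>0$, then $A=CK^2\eta L^2/\rho$ and $\|f-\tilde f\|^2\le4\eta L^2$.
\item[(ii)] If $f\in\G$ has $\sum_kV_k\le V$ with $V>0$, then $A=C\sqrt\eta\,V^2/\rho$. Under Assumption~\ref{as:proj}, also $\|f-\tilde f\|^2\le CD\sqrt\eta\,V^2$.
\end{enumerate}
\end{lemma}

\subsection{Training Error Bound}

The clock at node $t$ reads $c(t)=\Lambda\sum_{t'}\theta(t')$, where the sum is over the strict ancestors of $t$. Let $T_K^\star\preceq\Tmax$ retain the split of $t$ exactly when $c(t)<1$. This subtree is used only in the analysis. It may be much deeper than $K$, yet its expected size is at most of order $2^K$.

\begin{lemma}[Training error bound]\label{lem:train}
In either case of Lemma~\ref{lem:gain}, conditionally on any data set,
\[
\E|T_K^\star|\le C2^K
\qquad\text{and}\qquad
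\E\|y-\muhat(T_K^\star)\|_n^2\le\|y-\tilde f\|_n^2+A\Lambda .
\]
\end{lemma}

\subsection{Oracle Inequality}

Pruning competes with every $T_K^\star$ at once, which gives our main result.

\begin{theorem}[Oracle inequality for random search]\label{thm:oracle}
Let Assumptions~\ref{as:tail} and~\ref{as:search} hold. There is a constant $C_0=C_0(p,c_1,c_2,\gamma)$ such that, if $\lambda\ge C_0\log^{1+4/\gamma}(n)/n$, then
\begin{equation}\label{eq:lip}
\E\|\mu-\muhat(\Topt)\|^2\le\inf_{K\ge1,\,f}\Big\{2\|\mu-f\|^2+C\,\frac m\rho\,\frac{K^{(p+7)/2}\|f\|_{\Lip}^2}{2^{K/p}}+C2^K\lambda\Big\}.
\end{equation}
If Assumption~\ref{as:proj} also holds, then
\begin{equation}\label{eq:ridge}
\E\|\mu-\muhat(\Topt)\|^2\le\inf_{K\ge1,\,f\in\F}\Big\{2\|\mu-f\|^2+C\Big(D+\frac m\rho\Big)\frac{K^{(p+3)/2}\|f\|_{\Lone}^2}{2^{K/(2p)}}+C2^K\lambda\Big\}.
\end{equation}
\end{theorem}

Inequality \eqref{eq:ridge} has the same estimator, library and norm as \eqref{eq:cck}, and an estimation term of the same order. Its middle term decays exponentially in $K$, and the factor $\Pi_K$ is gone.

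\begin{corollary}[Polynomial rates]\label{cor:rates}
In Theorem~\ref{thm:oracle}, fix $p,m,\rho$ and the tail constants, and take $\lambda=C_0\log^{1+4/\gamma}(n)/n$. Up to powers of $\log n$,
\[
\E\|\mu-\muhat(\Topt)\|^2=
\begin{cases}
O(n^{-1/(p+1)})&\text{if }\|\mu\|_{\Lip}<\infty,\\
O(n^{-1/(2p+1)})&\text{if }\mu\in\F,\ \|\mu\|_{\Lone}<\infty\text{ and Assumption~\ref{as:proj} holds.}
\end{cases}
\]
The rates are uniform over distributions for which the relevant norm, and $D$ in the second case, are bounded.
\end{corollary}

The minimax rate for Lipschitz regression is $n^{-2/(p+2)}$ \citep{Stone}. The first exponent is thus within a factor of two of the best possible for any estimator.

\begin{remark}[Keeping both guarantees]
Our constants depend on $p$, so \eqref{eq:cck} remains the better bound when $p$ grows quickly. A single tree can satisfy both. Suppose Assumption~\ref{as:search} holds only from depth $K_0$ onward. Starting the clock at each node of depth $K_0$ proves Theorem~\ref{thm:oracle} with $2^{K+K_0}\lambda$ in place of $2^K\lambda$. With exhaustive search on the first $K_0=\lfloor\frac12\log_2n\rfloor$ levels, \eqref{eq:cck} applies with $\Pi_{K_0}=1$, and Corollary~\ref{cor:rates} holds with its exponents halved.
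\end{remark}

\section{Slow Convergence Rates for Exhaustive Search}

Some condition on the search is necessary for a polynomial rate. The next result applies whenever every $\A_t$ contains the first coordinate vector $e_1$. It covers exhaustive oblique CART and axis-aligned CART.

\begin{theorem}[Optimality of the logarithmic rate]\label{thm:lower}
Let $p=2$, and suppose $e_1\in\A_t$ for all $t$. Let $\mathcal P$ be the class of distributions that satisfy Assumption~\ref{as:proj} with $D=5$ and have $y=\mu(x)$, where $\mu$ depends only on the second coordinate and $\max\{\|\mu\|_\infty,\|\mu\|_{\Lip},\|\mu\|_{\Lone}\}\le1$. There are universal constants $c,n_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $K\ge1$ and $K^22^K\le cn/\log n$, then for some distribution in $\mathcal P$, with probability at least $1-1/n$,
\[
\|\mu-\muhat(T)\|^2\ge c/K\qquad\text{for every }T\preceq\Tmax\text{ with }|T|\le2^K .
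\]
\item[(ii)] If $n\ge n_0$ and $\lambda>0$, then for some distribution in $\mathcal P$, with probability at least $1-1/n$,
\[
\|\mu-\muhat(\Topt)\|^2\ge c\min\Big\{\frac1{\log n},\frac{n\lambda}{\log^3n}\Big\}.
\]
\end{enumerate}
\end{theorem}

Part (i) includes $T_K$, so the term $1/K$ in the bounds of CCK and of \citet{KT} is sharp. It also shows that no stopping or pruning rule can help unless it keeps nearly $n$ terminal nodes. Part (ii) matches the rate $1/\log n$ whenever $\lambda\ge\log^2(n)/n$, which includes the penalty that CCK prescribe for sub-Gaussian responses. For $\lambda\asymp\log(n)/n$ it gives $1/\log^2n$. On the same class $\mathcal P$, one random direction per node achieves $n^{-1/3}$ up to logarithms.

In the example, $\mu$ oscillates in the vertical direction. A weak dependence between the two covariates, present at every dyadic scale, makes a vertical cut through the middle of the node preferable to any cut that would resolve the oscillation.

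\section{Oblique Random Forests}

Draw subsamples of size $N\ge2$ without replacement, independently of the data. Grow and prune a tree on each, and let $\muhat_{\mathrm{RF}}$ be the average of their outputs.

\begin{theorem}[Oracle inequality for forests]\label{thm:forest}
Let Assumption~\ref{as:tail} hold, let each tree satisfy Assumption~\ref{as:search} given its subsample, and let $\lambda\ge C_0\log^{1+4/\gamma}(N)/N$. Then $\muhat_{\mathrm{RF}}$ satisfies \eqref{eq:lip}. Under Assumption~\ref{as:proj} it also satisfies \eqref{eq:ridge}.
\end{theorem}

For $N\asymp n$, the forest has the rates of Corollary~\ref{cor:rates}. Theorem~5 of CCK, which concerns forests of fixed depth, gives a logarithmic rate.

\section{Conclusion and Future Work}

The logarithmic rate for oblique CART is sharp under exhaustive search, and it improves to a polynomial rate under random search. Three questions remain.

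First, our Lipschitz exponent falls short of the minimax exponent, and we do not know the exact worst-case exponent of the algorithm. Second, the proof uses pruning, because $T_K^\star$ may be very unbalanced; it says nothing about trees stopped by depth or node size. Third, the covariate density in Theorem~\ref{thm:lower} is irregular and depends on $K$. Exhaustive search may behave better when the covariates are uniform on a convex body.

\appendix
\section{Proofs}

Lemmas~\ref{lem:cap}--\ref{lem:dev} are stated and proved in Appendix~\ref{sec:tech}.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $(a,b)$ be the selected split. Let $G(s)$ be the fraction of the volume of $t^+$ on which $a^\top x\le s$, and put $b_0=\min_{t^+}a^\top x$. Exchanging the two sides if necessary, assume $G(b)\le1/2$. The volume ratios satisfy
\[
u_L:=\frac{\vol(t_L^+)}{\vol(t^+)}\le G(b+\eta),\qquad u_R:=\frac{\vol(t_R^+)}{\vol(t^+)}\le1-G(b-\eta).
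\]
Shrinking toward a minimizer of $a^\top x$ shows that $G(s')\le\big(\frac{s'-b_0}{s-b_0}\big)^pG(s)$ for $b_0<s<s'$.

Suppose $b-\eta-b_0\ge6pK\eta$, and put $v=G(b-\eta)\le1/2$. Then $u_L\le e^{1/(3K)}v$. Since $2/3<\log2$,
\[
u_L^{1+1/K}+u_R^{1+1/K}\le e^{2/(3K)}2^{-1/K}v+(1-v)\le1 .
\]
Otherwise $b+\eta-b_0\le\tau:=7pK\eta$. Then $u_L$ is at most the volume fraction of a cap of depth $\tau$, and $u_R\le1$. In both cases, with the notation of Lemma~\ref{lem:cap},
\[
\Phi(t_L)+\Phi(t_R)\le\Phi(t)\Big(1+\frac{\vol S(a)+\vol S(-a)}{\vol(t^+)}\Big).
\]
The right side does not involve $b$. Apply the upper bound in \eqref{eq:search} and Lemma~\ref{lem:cap}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Consider the signed measure $\nu=n(t)^{-1}\sum_{x_i\in t}(y_i-\bar y_t)\delta_{x_i}$, which has total mass zero. Take $\tilde f$, $F$, $F^*$ and $\Xi$ from Lemma~\ref{lem:proj}. If a split sends a fraction $\pi\in(0,1)$ of the node to the left, then
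\[
\widehat\Delta(b,a,t)=\frac{w(t)F(a,b)^2}{\pi(1-\pi)}\ge4w(t)F(a,b)^2 .
\]
If $\pi\in\{0,1\}$, then $F(a,b)=0$. Hence \eqref{eq:search} gives $\E_t\widehat\Delta(t)\ge4\rho\,w(t)\,\Xi$. Expanding the square in the definition of $R(t)$ gives $R(t)\le2\int\tilde f\,d\nu$, an inequality also used in Lemma~4 of CCK. Lemma~\ref{lem:proj} now yields both claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:train}]
Condition on the data. There are at most $n-1$ splits, so the processes below have a bounded number of steps.

\emph{Size.} Let $T'$ retain the split of $t$ exactly when $c(t)+\Lambda\theta(t)<1$. Both children of $t$ have clock $c(t)+\Lambda\theta(t)$, which is known before $\A_t$ is drawn. By Lemma~\ref{lem:cost}, the sum of $e^{-c(t)}\Phi(t)$ over the current terminal nodes is a supermartingale as $T'$ grows. Every terminal node of $T'$ has $c(t)<1$ and $\Phi(t)\ge1$. Thus $\E|T'|\le e\,\Phi(\B)\le C2^K$. The tree $T_K^\star$ is obtained by splitting each terminal node of $T'$ at most once, so $|T_K^\star|\le2|T'|$.

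\emph{Error.} For $s\ge0$ and $r\in\R$, put
\[
\Psi_s(r)=\frac{r}{1+sr_+/(A\Lambda)} .
\]
This function is concave and increasing in $r$, and nonincreasing in $s$. Moreover,
\[
\Psi_s\circ\Psi_{s'}=\Psi_{s+s'},\qquad r-\frac{sr_+^2}{A\Lambda}\le\Psi_s(r),\qquad\Psi_1(r)\le A\Lambda .
\]
Let $s(t)=(1-c(t))_+$. At an internal node $t$ of $T_K^\star$, both children have the value $s'=(s(t)-\Lambda\theta(t))_+$, and
\[
w(t_L)R(t_L)+w(t_R)R(t_R)=w(t)R(t)-\widehat\Delta(t).
\]
Jensen's inequality and Lemma~\ref{lem:gain} give
\begin{align*}
\E_t\big[w(t_L)\Psi_{s'}(R(t_L))+w(t_R)\Psi_{s'}(R(t_R))\big]
&\le w(t)\,\Psi_{s'}\big(R(t)-\theta(t)R(t)_+^2/A\big)\\
&\le w(t)\,\Psi_{s'+\Lambda\theta(t)}(R(t))\le w(t)\,\Psi_{s(t)}(R(t)).
\end{align*}
So the sum of $w(t)\Psi_{s(t)}(R(t))$ over the current terminal nodes is a supermartingale as $T_K^\star$ grows. Its initial value is at most $A\Lambda$.

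A terminal node of $T_K^\star$ either has $s(t)=0$ or is terminal in $\Tmax$. In the latter case $y_i$ or $\tilde f(x_i)$ is constant over its observations, so $R(t)\le0$. Either way, $\Psi_{s(t)}(R(t))=R(t)$. The final value of the sum is therefore $\|y-\muhat(T_K^\star)\|_n^2-\|y-\tilde f\|_n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Fix $K$, and let $f$ be Lipschitz or in $\G$. Since $\tilde f$ is nonrandom, $\E[\|y-\tilde f\|_n^2-\|y-\mu\|_n^2]=\|\mu-\tilde f\|^2$. Apply Lemma~\ref{lem:dev}, compare $\Topt$ with $T_K^\star$ in \eqref{eq:prune}, and use Lemma~\ref{lem:train}. This gives
\[
\E\|\mu-\muhat(\Topt)\|^2\le\tfrac32\big(\|\mu-\tilde f\|^2+A\Lambda+C2^K\lambda\big)+2\lambda .
\]
Now use $\|\mu-\tilde f\|^2\le\frac43\|\mu-f\|^2+4\|f-\tilde f\|^2$, and insert the bounds of Lemmas~\ref{lem:cost} and~\ref{lem:gain}. This proves \eqref{eq:lip}. It also proves \eqref{eq:ridge} for $f\in\G$, with $V$ in place of $\|f\|_{\Lone}$. Passing to the limit in the definition of $\|f\|_{\Lone}$ covers every $f\in\F$.
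\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rates}]
Take $f=\mu$, with $2^K\asymp\lambda^{-p/(p+1)}$ in \eqref{eq:lip} and $2^K\asymp\lambda^{-2p/(2p+1)}$ in \eqref{eq:ridge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use coordinates $(u,z)\in[0,1]^2$; a translation places this square inside $\B$. Put $K'=K+2$ and $\delta=1/(800\sqrt{K'})$. Let $M$ be the least multiple of $4$ with $M\ge2100/\delta$.

\emph{Step 1: the regression function.} Divide the $z$-axis into $M$ blocks of length $1/M$. Let $\varphi$ be the continuous $1/M$-periodic function that equals $1$ on the first quarter of each block, equals $-1$ on the third quarter, and is linear on the other two. Set
\[
\mu(u,z)=\alpha\varphi(z),\qquad0<\alpha\le1/(8M).
\]
The three norms of $\mu$ in the theorem are at most one.

Let $q_j$ be the integral of $6z(1-z)$ over block $j$. Let $Q$ spread the mass $q_j$ uniformly over the first and third quarters of that block. Then $Q$ has density at most $3$, $\varphi^2=1$ on its support, and $\int\varphi\,dQ=0$. For every half-line $J$,
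\begin{equation}\label{eq:osc}
\Big|\int_J\varphi\,dQ\Big|\le\frac9M\sqrt{Q(J)(1-Q(J))}.
\end{equation}
To see this, let $J=(-\infty,z]$ with $z$ in block $j$, and note that $q_j\le6j/M^2$. If $j=1$, the left side is at most $Q(J)\le\sqrt{q_1Q(J)}$. If $j\ge2$, it is at most $q_j/2\le6(j-1)/M^2$, while $Q(J)\ge((j-1)/M)^2$. In both cases it is at most $6\sqrt{Q(J)}/M$. The same argument from the other end gives $6\sqrt{1-Q(J)}/M$, and \eqref{eq:osc} follows.

\emph{Step 2: the covariate distribution.} We assign values $\psi_I$ to dyadic intervals, starting from $\psi_{[0,1)}=0$. Call an interval $I$ of length $2^{-k}$ \emph{active} if $k<K'$, all its strict ancestors are active, and $|\psi_I|\le1/400$. The left and right halves $I_L,I_R$ of an active interval receive the values $\psi_I+(-1)^k\delta$ and $\psi_I-(-1)^k\delta$. Define
\[
\psi=\delta\sum_{I\text{ active}}(-1)^{k(I)}(1_{I_L}-1_{I_R}).
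\]
Then $\psi_I$ is the mean of $\psi$ on $I$, $|\psi|\le1/200$, and $\int\psi^2\le K'\delta^2=800^{-2}$. If an interval of level $K'$ has an inactive strict ancestor, then $|\psi|>1/400$ on it. By Chebyshev's inequality, at least $3\cdot2^K$ of the $4\cdot 2^K$ intervals of level $K'$ have only active strict ancestors. Call these intervals \emph{good}.

Give $(u,z)$ the law $(1+\psi(u)\varphi(z))\,du\,dQ(z)$. Then $u$ is uniform and $\E[\varphi(z)\mid u]=\psi(u)$. The density is at most $3.015$ and the square has diameter $\sqrt2$, so Assumption~\ref{as:proj} holds with $D=5$.

For $I$ of level $k$ with left endpoint $u_I$, and $0\le v\le1$, put
\[
G_I(v)=\frac{(-1)^k}{\delta|I|}\int_{u_I}^{u_I+v|I|}(\psi-\psi_I)\,du .
\]
This is a stopped version of the Takagi function with alternating signs. It vanishes if $I$ is inactive. If $I$ is active, it equals $v-\frac12G_{I_L}(2v)$ for $v\le\frac12$, and $1-v-\frac12G_{I_R}(2v-1)$ for $v\ge\frac12$. Induction from the finest level gives
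\begin{equation}\label{eq:takagi}
0\le G_I(v)\le\min(v,1-v),\qquad\text{and}\qquad G_I(\tfrac12)=\tfrac12\ \text{ if $I$ is active.}
\end{equation}

\emph{Step 3: the population criterion.} Fix an active interval $I$ of level $k$. Let $P_0$ be the product of the uniform law on $I$ and $Q$. Then $P=(1+\psi\varphi)P_0$ is the conditional law of the covariates in $I\times[0,1]$. For a halfplane $H$, define
\[
F(H)=(-1)^k\int_H(\varphi-\psi_I)\,dP,\qquad s(H)=\frac{|F(H)|}{\sqrt{P(H)P(H^c)}},
\]
with $0/0=0$. Since $\varphi^2=1$, we have $F=F_1+F_2$, where
\[
F_1(H)=(-1)^k\int_H(\psi-\psi_I)\,dP_0,\qquad F_2(H)=(-1)^k\int_H(1-\psi_I\psi)\varphi\,dP_0 .
\]
Let $H_0$ be the halfplane to the left of the midpoint of $I$. Then $F(H_0)=\delta/2$ and $s(H_0)=\delta$.

Let $b(z)$ be the fraction of $I\times\{z\}$ that lies in $H$, and put $d=\int|b-\frac12|\,dQ$. Let $\vartheta(u)$ be the $Q$-measure of the vertical section of $H$ at $u$. Applying \eqref{eq:takagi} to horizontal sections and \eqref{eq:osc} to vertical sections gives
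\begin{equation}\label{eq:F12}
|F_1(H)|\le\delta(\tfrac12-d),\qquad|F_2(H)|\le\frac{10}{M|I|}\int_I\sqrt{\vartheta(1-\vartheta)}\,du .
\end{equation}
By Jensen's inequality, the last bound is at most $(10/M)\sqrt{P_0(H)P_0(H^c)}$. Also $P_0(H)P_0(H^c)\ge\frac14-d^2$ and $P\ge0.995P_0$. Therefore
\begin{equation}\label{eq:global}
s(H)\le\frac{\delta}{0.995}\Big(\sqrt{\frac{1-2d}{1+2d}}+\frac1{210}\Big).
\end{equation}
This is at most $2\delta$ for all $H$, and at most $0.98\delta$ when $d\ge1/60$.

Now suppose $d<1/60$. The boundary of $H$ is not horizontal, so $b$ is an affine function clipped to $[0,1]$. Put $d^*=\max_{[0,1]}|b-\frac12|$. Then $|b-\frac12|\ge d^*/2$ on $[0,\frac14]$ or on $[\frac34,1]$, and each of these has $Q$-measure $5/32$. Hence $d^*\le13d<1/4$. So the boundary of $H$ crosses the square within distance $13d|I|$ of the midline of $I$. Replace $H$ by its complement if needed, so that it is the left side. Then $F_1(H)\ge0$ by \eqref{eq:takagi}. Moreover $\vartheta\in\{0,1\}$ outside an interval of length $2d^*|I|$, so $|F_2(H)|\le130d/M\le\delta d/16$. With \eqref{eq:F12}, this gives
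\begin{equation}\label{eq:local}
-\delta/960\le F(H)\le F(H_0)-\tfrac34\delta d .
\end{equation}

\emph{Step 4: the empirical criterion.} Put $\epsilon_0=\log(n)/n$, and let $\Prob_n$ be the empirical measure. Consider the sets obtained by intersecting at most four halfplanes with $\{\varphi=1\}$ or with $\{\varphi=-1\}$. This class has VC dimension bounded by a universal constant. The relative Vapnik--Chervonenkis inequalities \citep[Theorem~5.1]{BBL} show that, with probability at least $1-1/n$, every set $S$ in the class satisfies
\begin{equation}\label{eq:vc}
|\Prob_n(S)-\Prob(S)|\le C\big(\sqrt{\Prob(S)\epsilon_0}+\epsilon_0\big).
\end{equation}
We work on this event. We choose universal constants in the following order: first $C_2\ge1$ large, then $\varkappa>0$ small, and then $c$ small. The constants $C$ and those in $O(\cdot)$ do not depend on these three. Put $\zeta=13C_2\epsilon_0/\delta^2$. Since $K^22^K\epsilon_0\le c$, we may assume $\zeta2^{K'}\le\varkappa^4\delta^2$.

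Say that a node $t$ \emph{tracks} $I$ if, inside the square, $t$ and $I\times[0,1]$ differ only at points whose $u$-coordinate is within $\zeta$ of an endpoint of $I$. The root tracks $[0,1)$. We claim that if $t$ tracks an active $I$, then $t$ is split and its children track $I_L$ and $I_R$.

Put $\epsilon=\epsilon_0/|I|$ and $\xi=\zeta/|I|$, so that $\epsilon\le\xi\le\varkappa^4\delta^2$. Let $\widehat P=\Prob_n(\cdot\cap t)/|I|$, and let $\widehat\psi$ be the sample mean of $\varphi$ in $t$. Define $\widehat F$ and $\widehat s$ as in Step~3, with $(\widehat P,\widehat\psi)$ in place of $(P,\psi_I)$. The CART criterion equals $\widehat s(H)^2$ times a positive factor that does not depend on $H$. Apply \eqref{eq:vc} to $H\cap(I\times[0,1])$ and to the two boundary strips. For $v\in\{1,\varphi\}$, and for $H$ a halfplane or the whole plane, we obtain
\begin{equation}\label{eq:close}
\Big|\int_Hv\,d(\widehat P-P)\Big|\le C\big(\sqrt{\xi P(H)}+\xi\big),\qquad\text{and hence}\qquad|\widehat\psi-\psi_I|\le C\varkappa^2\delta .
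\end{equation}

It follows that $|\widehat s(H)-s(H)|\le C\varkappa\delta$ for all $H$. Indeed, by symmetry we may assume $\pi=P(H)\le1/2$. If $\pi\le\varkappa^2\delta^2$, both scores are at most $C\sqrt{\pi+\xi}\le C\varkappa\delta$. Otherwise $\xi\le\varkappa^2\pi$. The two denominators then have ratio $1+O(\varkappa)$, the numerators differ by at most $C\sqrt{\xi\pi}$, and $s(H)\le2\delta$.

In particular $\widehat s(H_0)>0$, so $t$ is split. Since $e_1\in\A_t$, the selected halfplane $H$ satisfies $\widehat s(H)\ge\widehat s(H_0)$. For small $\varkappa$ this implies $s(H)>0.98\delta$, and \eqref{eq:global} forces $d<1/60$. Orient $H$ as in \eqref{eq:local}.

Suppose, for a contradiction, that $d\ge C_2\epsilon/\delta^2$. Inside the square, the sets $H\setminus H_0$ and $H_0\setminus H$ lie over the middle half of $I$, hence in $t$. Their total $P_0$-measure is $d$. By \eqref{eq:vc}, for $v\in\{1,\varphi\}$,
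\[
\Big|\int(1_H-1_{H_0})\,v\,d(\widehat P-P)\Big|\le C(\sqrt{\epsilon d}+\epsilon)\le C\delta d/\sqrt{C_2}.
\]
For large $C_2$, it follows that $|\widehat P(H)-\widehat P(H_0)|\le2d$. Using also \eqref{eq:local} and \eqref{eq:close},
\[
\widehat F(H)-\widehat F(H_0)\le\big(-\tfrac34+C/\sqrt{C_2}+C\varkappa^2\big)\delta d\le-\delta d/4 .
\]
The same two displays give $\widehat F(H_0)=\delta/2+O(\varkappa^2\delta)$ and $\widehat F(H)\ge-\delta/100$. Hence $|\widehat F(H)|\le(1-d/4)\widehat F(H_0)$. Next, $\widehat P(H_0)$ and $\widehat P(H_0^c)$ both equal $\frac12+O(\varkappa)$, and $4d^2\le d/15$. Thus
\[
\widehat P(H)\widehat P(H^c)\ge\widehat P(H_0)\widehat P(H_0^c)-C\varkappa d-4d^2\ge(1-d/3)\,\widehat P(H_0)\widehat P(H_0^c).
\]
Since $(1-d/4)^2<1-d/3$, we get $\widehat s(H)<\widehat s(H_0)$, a contradiction.

So $d<C_2\epsilon/\delta^2$, and the cut lies within $13d|I|\le\zeta$ of the midline of $I$. This proves the claim. The tolerance $\zeta$ is the same at every level, so errors do not accumulate.

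\emph{Step 5: conclusion.} By induction, the good intervals are tracked by distinct nodes of depth $K'$. A subtree $T$ with $|T|\le2^K$ has fewer than $2^K$ internal nodes. So at least $2\cdot2^K$ of the tracking nodes are contained in terminal nodes of $T$, and their intervals have total length at least $1/2$. Over the middle half of each such interval, $\muhat(T)$ is constant in both coordinates, whereas $\operatorname{Var}(\mu\mid u)=\alpha^2(1-\psi(u)^2)\ge\alpha^2/2$. Therefore
\[
\|\mu-\muhat(T)\|^2\ge\alpha^2/8 .
\]
For (i), take $\alpha=1/(8M)\asymp K^{-1/2}$.

For (ii), take the largest admissible $K$, so that $2^K\asymp n/\log^3n$, and let $\alpha^2=\min\{(8M)^{-2},\lambda(2^K-1)\}$. Comparison with the one-node tree in \eqref{eq:prune} gives $\lambda(|\Topt|-1)\le\alpha^2$. Hence $|\Topt|\le2^K$, and the last display applies. Decreasing $c$ if necessary completes the proof.
\end{proof}

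\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Given its indices, each subsample consists of $N$ independent observations, so Theorem~\ref{thm:oracle} applies to each tree. By convexity, the risk of the average is at most the average of the risks.
\end{proof}

\section{Technical Lemmas}\label{sec:tech}

\subsection{Cap Bound}

The first lemma shows that a shallow cap in a random direction has small volume. Its proof uses the reciprocal relation between the volumes of caps and of their polar sets, which is familiar from polytope approximation \citep{AAFM}.

\begin{lemma}[Cap bound]\label{lem:cap}
For $\tau\ge\eta$ and a unit vector $a$, let $S(a)=\{x\in t^+:a^\top x\ge\max_{x'\in t^+}a^\top x'-\tau\}$. Then
\[
\int\frac{\vol S(a)}{\vol(t^+)}\,d\sigma(a)\le CK(\tau/\eta)^{(p+1)/2}\,\theta(t).
\]
\end{lemma}

\begin{proof}
Put $N(x)=\{a:x\in S(a)\}$. Fix $a$, and let $x_a+E_a$ be the John ellipsoid of $S(a)$, so that $\vol E_a\ge p^{-p}\vol S(a)$. If $x\in x_a+\frac12E_a$, then $x+\frac12E_a\subset t^+$. Every $a'\in N(x)$ therefore satisfies $\max_{v\in E_a}a'^\top v\le2\tau$. So $N(x)$, and the cone joining it to the origin, lie in $2\tau E_a^\circ$, where $E_a^\circ$ is the polar ellipsoid. Since $\vol(E_a)\vol(E_a^\circ)=\vol(\B)^2$, we get $\sigma(N(x))\le C\tau^p/\vol S(a)$. Integrating over $x\in x_a+\frac12E_a$ gives
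\[
(\vol S(a))^2\le C\tau^p\int_{S(a)}\frac{dx}{\sigma(N(x))}.
\]
By Tonelli's theorem, for any Borel set $\Omega$ of directions,
\begin{equation}\label{eq:second}
\int_\Omega(\vol S(a))^2\,d\sigma(a)\le C\tau^p\vol\Big(\bigcup_{a\in\Omega}S(a)\Big).
\end{equation}

Translate so that $x_0=0$, and let $v$ be a unit vector along the longest axis of $E$. Partition the sphere into $\Omega_j=\{2^{-j-1}<|a^\top v|\le2^{-j}\}$ for $0\le j<K$, and $\Omega_K=\{|a^\top v|\le2^{-K}\}$. Then $\sigma(\Omega_j)\le C2^{-j}$.

For $j<K$ and $a\in\Omega_j$, we have $\max_{t^+}a^\top x\ge2^{-j-1}\ell_1$. So $S(a)$ misses the interior of $(1-2^{j+1}\tau/\ell_1)_+\,t^+$. The union in \eqref{eq:second} for $\Omega=\Omega_j$ thus has volume at most $p2^{j+1}(\tau/\ell_1)\vol(t^+)$. This bound also holds for $j=K$, because $\tau\ge2^{-K}$ and $\ell_1\le2$. By the Cauchy--Schwarz inequality,
\[
\int_{\Omega_j}\vol S(a)\,d\sigma(a)\le C\sqrt{\tau^{p+1}\vol(t^+)/\ell_1},\qquad0\le j\le K .
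\]
Sum over $j$, divide by $\vol(t^+)$, and use $\vol(t^+)\ge\vol(\B)\prod_j\ell_j$.
\end{proof}

\subsection{Projection Bound}

The next lemma takes the place of the impurity bound of CCK. The Fourier identity in part (i) is the classical one behind the energy distance \citep{BF}, and smoothing is a standard way to compare Wasserstein distances with their sliced versions \citep{Bonnotte}. What we need in addition is the dependence on the shape of the node.

\begin{lemma}[Projection bound]\label{lem:proj}
Let $\nu$ be a finitely supported signed measure on a node $t$, with total mass zero. Put
\[
F(a,b)=\nu\{x:a^\top x\le b\},\qquad F^*(a)=\sup_b|F(a,b)|,\qquad\Xi=\int F^*(a)^2\,d\sigma(a).
\]
In the two cases of Lemma~\ref{lem:gain} there is a function $\tilde f$, independent of $t$ and $\nu$, that has the stated distance from $f$ and satisfies, respectively,
\[
\text{(i)}\quad\theta(t)\Big(\int\tilde f\,d\nu\Big)^2\le CK^2\eta L^2\,\Xi,
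\qquad
\text{(ii)}\quad\theta(t)\Big(\int\tilde f\,d\nu\Big)^2\le C\sqrt\eta\,V^2\,\Xi .
\]
\end{lemma}

\begin{proof}
Since $\eta/p\le\ell_j\le2$, every $r\ge h=\sqrt\eta$ satisfies
\begin{equation}\label{eq:axes}
\prod_{j\ge2}\Big(1+\frac{\ell_j}r\Big)\le C\prod_{j\ge2}\sqrt{\frac{\ell_j}\eta}=\frac{C\eta}{\ell_1\theta(t)} .
\end{equation}

\emph{Part (i).} Fix a smooth even probability density $\chi$ supported in $\B$. Put $\chi_r=r^{-p}\chi(\cdot/r)$, $f_r=f*\chi_r*\chi_r$ and $\tilde f=f_h$. Then $\|f-\tilde f\|_\infty\le2Lh$.

The function $F(a,\cdot)$ vanishes outside an interval of length $2p\ell_1$. Its Fourier transform at $s$ is $\widehat\nu(sa)/(is)$. Polar coordinates and Plancherel's theorem give
\[
\int_{\R^p}\frac{|\widehat\nu(\xi)|^2}{|\xi|^{p+1}}\,d\xi=C\iint F(a,b)^2\,db\,d\sigma(a)\le C\ell_1\Xi .
\]
Since $|\widehat\chi(\xi)|^2\le C|\xi|^{-p-1}$, it follows that $\|\nu*\chi_r\|_{L_2(\R^p)}^2\le Cr^{-p-1}\ell_1\Xi$. The function $\nu*\chi_r$ is supported in $t+r\B$, whose volume is at most $C\prod_j(\ell_j+r)$. For $h\le r\le2$, the Cauchy--Schwarz inequality and \eqref{eq:axes} yield
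\begin{equation}\label{eq:scale}
r^2\|\nu*\chi_r\|_{L_1(\R^p)}^2\le C\ell_1\Xi\prod_{j\ge2}\Big(1+\frac{\ell_j}r\Big)\le\frac{C\eta\,\Xi}{\theta(t)} .
\end{equation}

Let $r_i=2^ih$ for $0\le i\le J$, where $J\le K$ is chosen so that $r_J\in[1,2)$. We have
\[
f_r-f_{2r}=\big(f*(\chi_r-\chi_{2r})\big)*(\chi_r+\chi_{2r}),\qquad\|f*(\chi_r-\chi_{2r})\|_\infty\le3Lr .
\]
At the top scale, $|f*\chi_{r_J}-f(0)|\le5L$ on the support of $\nu*\chi_{r_J}$, and constants integrate to zero against $\nu$. Telescoping gives
\[
\Big|\int\tilde f\,d\nu\Big|\le CL\sum_{i=0}^Jr_i\,\|\nu*\chi_{r_i}\|_{L_1(\R^p)} .
\]
Together with \eqref{eq:scale}, this proves (i).

\emph{Part (ii).} Write $f=\sum_kg_k(a_k^\top x)$ with unit vectors $a_k$. Extend each $g_k$ by constants outside its interval, so that its variation on $\R$ is $V_k$. Fix a Schwartz probability density $\omega$ on $\R$ whose Fourier transform is supported in $[-1,1]$. Put $\omega_h=h^{-1}\omega(\cdot/h)$, $\tilde g_k=g_k*\omega_h$ and $\tilde f=\sum_k\tilde g_k(a_k^\top x)$.

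The function $\tilde g_k$ has variation at most $V_k$ and derivative bounded by $CV_k/h$. Also $|g_k-\tilde g_k|\le V_k$ and $\int_\R|g_k-\tilde g_k|\le CV_kh$. Under Assumption~\ref{as:proj}, the triangle inequality gives $\|f-\tilde f\|\le CV\sqrt{Dh}$.

We now spread each ridge function over nearby directions. Fix a real Schwartz function $\beta$ on $\R^p$ with $\int\beta(\xi)e^{i\xi^\top v}d\xi=1$ for $|v|\le p$. Fourier inversion gives $\int\beta(\xi)\,\omega_h(s+\xi^\top v)\,d\xi=\omega_h(s)$ for $|v|\le ph$. By convolution, the same identity holds for $\tilde g_k$. Let $\Gamma$ be the symmetric matrix with eigenvalue $\min(1,h/\ell_j)$ along the $j$th axis of $E$. For $x\in t$ we have $|\Gamma(x-x_0)|\le ph$, and so
\[
\tilde g_k(a_k^\top x)=\int\beta(\xi)\,\tilde g_k\big((a_k+\Gamma\xi)^\top x-\xi^\top\Gamma x_0\big)\,d\xi .
\]
For fixed $\xi$, the argument of $\tilde g_k$ on the right ranges over an interval of length at most $2p\ell_1(1+|\xi|)$ as $x$ ranges over $t$. The variation of $\tilde g_k$ on that interval is at most $CV_k(1+|\xi|)\min(1,\ell_1/h)$. Summation by parts therefore gives
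\[
\Big|\int\tilde g_k(a_k^\top x)\,d\nu\Big|\le CV_k\min(1,\ell_1/h)\int\frac{F^*(a_k+\Gamma\xi)}{(1+|\xi|)^{p+1}}\,d\xi,
\]
where $F^*(v)=F^*(v/|v|)$ for $v\ne0$.

Apply the Cauchy--Schwarz inequality and substitute $v=a_k+\Gamma\xi$, for which $1+|v|\le2(1+|\xi|)$. The square of the last integral is at most
\[
\frac C{\det\Gamma}\int\frac{F^*(v)^2}{(1+|v|)^{p+1}}\,dv=\frac{C\,\Xi}{\det\Gamma}.
\]
Finally, by \eqref{eq:axes},
\[
\frac{\min(1,\ell_1/h)^2}{\det\Gamma}\le\frac{\ell_1}h\prod_{j\ge2}\Big(1+\frac{\ell_j}h\Big)\le\frac{C\sqrt\eta}{\theta(t)} .
\]
Thus the $k$th ridge function contributes at most $CV_k(\sqrt\eta\,\Xi/\theta(t))^{1/2}$. Summing over $k$ proves (ii).
\end{proof}

\subsection{Deviation Bound}

The last lemma is a standard complexity regularization argument, along the lines of the one in CCK.

\begin{lemma}[Deviation bound]\label{lem:dev}
Under Assumption~\ref{as:tail}, if $C_0$ is large enough and $\lambda\ge C_0\log^{1+4/\gamma}(n)/n$, then
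\[
\E\|\mu-\muhat(\Topt)\|^2\le\tfrac32\,\E\big[\|y-\muhat(\Topt)\|_n^2+\lambda|\Topt|-\|y-\mu\|_n^2\big]+2\lambda .
\]
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $c_1,c_2,\gamma$. Choose $B=C\log^{1/\gamma}n\ge\max(1,\|\mu\|_\infty)$ such that $\E[y^21\{|y|>B\}\mid x]\le n^{-2}$ for all $x$. Let $y'$ be $y$ clipped to $[-B,B]$, and let $\mu'=\E[y'\mid x]$. Then $B\|\mu-\mu'\|_\infty\le n^{-2}$.

We use Theorem~11.4 of \citet{GKKW}, with $\epsilon=1/3$ and $\alpha=\beta$ in their notation. It states that, for a class $\mathcal T$ of functions bounded by $B$ and any $\alpha>0$,
\[
\Prob\Big(\exists f\in\mathcal T:\|f-\mu'\|^2\ge\tfrac32\big(\|y'-f\|_n^2-\|y'-\mu'\|_n^2\big)+\alpha\Big)\le14\,\mathcal N\,e^{-n\alpha/(3852B^4)} .
\]
Here $\mathcal N$ is the largest empirical $L_1$ covering number of $\mathcal T$ on $n$ points, at radius $\alpha/(60B)$.

Let $\mathcal T_N$ consist of the functions bounded by $B$ that are constant on the terminal nodes of an oblique tree with $N$ terminal nodes. There are at most $4^N$ tree shapes, and a hyperplane divides $n$ points in at most $(n+1)^{p+1}$ ways. Discretizing the $N$ values shows that, for $\alpha\ge1/n$,
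\[
\mathcal N\le\big(4(n+1)^{p+1}(120B^2n+1)\big)^N\le n^{CN}.
\]
Define
\[
Z=\sup_{N\ge1}\,\sup_{f\in\mathcal T_N}\Big\{\|f-\mu'\|^2-\tfrac32\big(\|y'-f\|_n^2-\|y'-\mu'\|_n^2\big)-\lambda N\Big\}.
\]
Take $\alpha=\lambda N+s$ and sum over $N$. For large $C_0$, this gives $\Prob(Z>s)\le e^{-ns/(3852B^4)}$ for all $s\ge0$. Hence $\E Z_+\le\lambda$.

Let $W$ be $\|\mu-\muhat(\Topt)\|^2$ minus $\frac32$ times the bracket in the statement. If $\max_i|y_i|\le B$, then $W\le Z_++10B\|\mu-\mu'\|_\infty$. Otherwise $W\le10\max_iy_i^2\le10\sum_iy_i^21\{|y_i|>B\}$. Therefore $\E W\le\lambda+20/n\le2\lambda$.
\end{proof}

\end{document}
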